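\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\io}{\int_\Omega}
\newcommand{\iga}{\int_\Gamma}
\newcommand{\barO}{\overline{\Omega}}
\newcommand{\ibo}{\int_{\overline{\Omega}}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ga}{_{\Gamma}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{On the optimal regularization range for a singular heat equation
with dynamic boundary conditions}
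\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\teta_t+\Delta\teta^{-1}=f$ in a smooth bounded domain
$\Omega\subset\RR^3$, with the condition
$\alpha\teta_t-\beta\Delta\Ga\teta=\dn\teta^{-1}$ on $\Gamma=\partial\Omega$.
For all $\alpha,\beta\ge0$ we find the exact range of exponents for which
finite-energy data in $L^p(\Omega)\times L^q(\Gamma)$ become bounded instantaneously.
It is $p\ge3$, $q\ge4$ if $\alpha>0=\beta$, and $p\ge3$, with no restriction
on $q$, in the other cases. This answers a question of Schimperna, Segatti and Zelik.
Boundedness after a waiting time holds exactly for $p>3/2$ (and $q>2$ if $\alpha>0=\beta$).
For $\beta=0$ we also prove that energy solutions are unique, and that they eventually become
bounded if and only if the Newtonian potential of the datum is bounded.
If moreover $f=0$, a singular elliptic problem determines the waiting time up to a factor of two.
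\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35K55, 35K67, 35B65, 35K61.

\section{Introduction}

This paper concerns the singular heat equation
\begin{equation}\label{eq}
 \teta_t+\Delta\teta^{-1}=f
\end{equation}
in a smooth bounded domain $\Omega\subset\RR^3$, coupled with the dynamic boundary condition
\begin{equation}\label{bc}
 \alpha\teta_t-\beta\Delta\Ga\teta=\dn\teta^{-1}\quad\text{on }\Gamma:=\partial\Omega .
\end{equation}
Here $\alpha,\beta\ge0$, $\Delta\Ga$ is the Laplace--Beltrami operator, and $f$ has
zero spatial mean. We ask for which initial data the temperature $\teta$ becomes
bounded, either at once or after some time.

Equation \eqref{eq} is the case $\gamma=-1$ of the fast diffusion equation
$\teta_t=\dive(\teta^{\gamma-1}\nabla\teta)$. The diffusivity is small where $\teta$ is large,
so singularities may persist, as the solution $2\sqrt{T-t}/|x|$ shows.
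In three dimensions and for $\gamma<1/3$, the critical integrability exponent is $p_c=3(1-\gamma)/2$,
which equals $3$ for \eqref{eq}. Local smoothing for $p>p_c$ is proved in \cite{BV}.
For the Cauchy problem without a source, immediate boundedness at $p=p_c$ and
delayed regularity for Marcinkiewicz data are discussed in \cite[Ch.~6]{Va}.
See \cite{CV} for persistent singularities, and \cite{BPQ} for recent results and counterexamples
when $\gamma>0$, including fractional diffusion. Under no-flux conditions, regularization for $p>3$ was obtained
in \cite{SSZ1} for the Penrose--Fife system. Weighted equations on convex domains are treated in \cite{IPS},
under hypotheses which for \eqref{eq} include $\teta_0\in L^4(\Omega)$.

Problem \eqref{eq}--\eqref{bc} was analyzed by Schimperna, Segatti and Zelik \cite{SSZ}.
Let $\teta_0\in L^p(\Omega)$ and $\eta_0\in L^q(\Gamma)$ be the bulk and boundary data.
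They constructed a solution which is bounded for $t>0$ when $p=q>3$, or when $p=q>4$ in the case
$\alpha>0=\beta$. They asked whether the restriction $p>3$ is optimal, since conservation of mass rules out the
extinction displayed by the example above. They also left open whether
there can be further energy solutions that do not regularize.

We give a complete answer to the first question, under the hypotheses of \cite{SSZ} on $f$.
The following conditions are necessary and sufficient for all finite-energy data in
$L^p(\Omega)\times L^q(\Gamma)$ to regularize (Theorem~\ref{th:main}):
\begin{center}
\begin{tabular}{l|c|c}
 & instantaneously & in finite time\\ \hline
 $\alpha>0$, $\beta=0$ & $p\ge3$ and $q\ge4$ & $p>3/2$ and $q>2$\\
 all other cases & $p\ge3$ & $p>3/2$
\end{tabular}
\end{center}
The value $3$ is the one suggested by the whole-space theory. The table shows in addition
that the exponent $4$ is needed on the boundary only, and that any amount of surface diffusion
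removes every condition on $\eta_0$ beyond finite energy.

The positive assertions follow from criteria on the Newtonian potential of the datum
(Theorem~\ref{th:pot}). For $\beta=0$, boundedness of this potential is equivalent to regularization in finite time.
For $\beta=0$ and $f=0$ we also characterize the data that regularize instantaneously (Theorem~\ref{th:ell}).
The second question of \cite{SSZ} has a negative answer when $\beta=0$, because energy solutions
are then unique (Theorem~\ref{th:wp}). For $\beta>0$ we prove uniqueness only in a smaller class.

The proofs are based on the function $W=\int_0^t\teta^{-1}$. Time integrals of the nonlinearity
and Newtonian potentials are classical tools for such equations \cite{Pi,HP},
and potentials enter the solvability theory for $\gamma<0$ in \cite{DP}.
We show that a suitable time average of $W$ is a supersolution of an elliptic problem, which bounds $W$ from below.
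When $f=0$ and $\beta=0$, the scaling argument of B\'enilan and Crandall \cite{BC} gives $\teta W\le2t$,
and so turns this into an upper bound for $\teta$. Both the source and the surface diffusion destroy the scaling.
We replace it with a weighted integral estimate for $\teta W^2$, which for $\beta>0$ is combined with a bootstrap
between the bulk and the boundary.

Section~\ref{sec:not} fixes the notation and recalls the result of \cite{SSZ} on which we rely.
Section~\ref{sec:lem} contains the technical lemmas. In Section~\ref{sec:wp} we construct the solution for
finite-energy data and discuss its uniqueness. The regularization theorems are stated and proved
in Section~\ref{sec:reg}.

\section{Notation and hypotheses}\label{sec:not}

As in \cite{SSZ} we normalize $|\Omega|=1$. We write $\|\cdot\|_p$ and $\|\cdot\|_{p,\Gamma}$ for the norms
of $L^p(\Omega)$ and $L^p(\Gamma)$, and $d(x)$ for the distance from $x$ to $\Gamma$.
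Let $V:=H^1(\Omega)$. We put $\calV:=V$ if $\beta=0$, and
$\calV:=\{\xi\in V:\xi|\Ga\in H^1(\Gamma)\}$ if $\beta>0$. The measure $m$ on $\barO$ is defined by
\[
 \ibo g\dm:=\io g+\alpha\iga g .
\]
The symbols $\teta$ and $\teta_0$ also stand for the pairs $(\teta,\eta)$ and $(\teta_0,\eta_0)$
of bulk and boundary values, regarded as functions on $\barO$. The letters $c,C$ denote positive constants
that may change from line to line.

Throughout, the datum is positive and has finite energy,
\begin{equation}\label{hp0}
 \calE(\teta_0):=\ibo(\teta_0-\log\teta_0)\dm<\infty,
\end{equation}
and, for some $\epsilon\in(0,1)$,
\begin{equation}\label{hpf}
 f\in L^2(0,\infty;L^{3+\epsilon}(\Omega)),\qquad \io f(t)=0\quad\text{for a.e. }t .
\end{equation}
The source is extended by zero to $\Gamma$. We set
\[
 v:=\frac1\teta,\qquad W(t):=\int_0^tv,\qquad H(t):=\int_0^t\eta,\qquad F(t):=\int_0^tf .
\]
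The following is \cite[Def.~2.1]{SSZ}, written with time-independent test functions.

\begin{definition}
An \emph{energy solution} is a positive function $\teta$ such that, for all $T>0$,
\begin{gather*}
 \teta\in C^0([0,T];L^1(m)),\qquad v\in L^2(0,T;V),\qquad \eta=1/v|\Ga,\\
 \beta\eta\in L^1((0,T)\times\Gamma),\qquad \beta\log\eta\in L^2(0,T;H^1(\Gamma)),
\end{gather*}
and, for all $t\ge0$ and $\xi\in C^2(\barO)$,
\begin{equation}\label{weak}
 \ibo(\teta(t)-\teta_0)\xi\dm=\io\nabla W(t)\cdot\nabla\xi+\beta\iga H(t)\Delta\Ga\xi+\io F(t)\xi .
\end{equation}
If $\alpha=\beta=0$, the function $\eta$ plays no role. We call $\teta$ \emph{regular} on a time
interval $I$ if both $\teta$ and $v$ belong to $L^\infty(I\times\Omega)$.
\end{definition}

Taking $\xi=1$ shows that $\ibo\teta\dm$ is conserved. By density, \eqref{weak} holds for
$\xi\in V\cap L^\infty(\Omega)$ if $\beta=0$, and for $\xi\in H^1_0(\Omega)\cap L^\infty(\Omega)$ in all cases.
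We shall consider the condition
\begin{equation}\label{class}
 \beta\nabla\Ga\eta\in L^2((\tau,T)\times\Gamma)\quad\text{for all }0<\tau<T .
\end{equation}
It is void if $\beta=0$, and it holds if $\teta$ is regular on every $(\tau,T)$. Under \eqref{class} we have,
for $0<s<t$ and $\xi\in\calV\cap L^\infty(\Omega)$,
\begin{equation}\label{var}
 \ibo(\teta(t)-\teta(s))\xi\dm+\int_s^t\fa(\teta;\xi)=\int_s^t\!\!\ibo f\xi\dm,
\end{equation}
where $\fa(\teta;\xi):=-\io\nabla v\cdot\nabla\xi+\beta\iga\nabla\Ga\eta\cdot\nabla\Ga\xi$.

We use the following part of \cite[Thm.~5.3]{SSZ}.

\begin{theorem}[Schimperna--Segatti--Zelik]\label{th:SSZ}
Assume \eqref{hp0}, \eqref{hpf} and $\teta_0\in L^r(m)$, where $r>4$ if $\alpha>0=\beta$ and $r>3$ otherwise.
Then there is an energy solution which is regular on $(\tau,\infty)$ for every $\tau>0$ and satisfies
\begin{equation}\label{energy}
 \calE(\teta(t))+\int_0^t\Big(\frac12\|\nabla v\|_2^2+\beta\|\nabla\Ga\log\eta\|_{2,\Gamma}^2\Big)
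 \le\calE(\teta_0)+C\int_0^t\|f\|_{6/5}^2 .
\end{equation}
\end{theorem}

An energy bound gives $v(t)\le C$ on at least half of $\Omega$. By Poincar\'e's inequality,
\eqref{energy} therefore also bounds $v$ in $L^2(0,T;V)$.

We need a few facts from linear theory. Let $h$ solve $-\Delta h=1$ in $\Omega$, $h=0$ on $\Gamma$. Then
$cd\le h\le Cd$, and $|\nabla h|\ge c$ near $\Gamma$. The Neumann Green function $G$ of $1-\Delta$ satisfies
\begin{equation}\label{green}
 C_\Omega^{-1}|x-y|^{-1}\le G(x,y)\le C_\Omega|x-y|^{-1},\qquad x,y\in\barO,
\end{equation}
with $C_\Omega\ge1$. This follows by integrating in time the two-sided Gaussian bounds for the Neumann heat kernel \cite{GS}.
Finally, the integral of $|x-y|^{-1}$ over $y\in E$ is at most $C|E|^{2/3}$ if $E\subset\Omega$, and at most
$C|E|\Ga^{1/2}$ if $E\subset\Gamma$, where $|\cdot|\Ga$ is the surface measure. Hence, for $k\ge0$,
\begin{equation}\label{rearr}
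\begin{aligned}
 \io\frac{(g(y)-k)^+}{|x-y|}\dd y&\le C\int_k^\infty|\{g>s\}|^{2/3}\dd s,\\
 \iga\frac{(g(y)-k)^+}{|x-y|}\dd y&\le C\int_k^\infty|\{g>s\}|\Ga^{1/2}\dd s .
\end{aligned}
\end{equation}
The right hand sides are $o(1/k)$ as $k\to\infty$ if $g\in L^3(\Omega)$, respectively $g\in L^4(\Gamma)$.
They are finite for $k=0$ if $g\in L^p(\Omega)$ with $p>3/2$, respectively $g\in L^q(\Gamma)$ with $q>2$.

\section{Main technical lemmas}\label{sec:lem}

\subsection{Comparison}

In the first lemma we allow any source in $L^1(0,T;L^1(m))$ in \eqref{var}.
The proof adapts Otto's doubling of the time variable \cite{Ot} and the convexity argument of \cite{AL}.

\begin{lemma}\label{le:comp}
Let $\teta,\hat\teta$ be energy solutions on $(0,T)$ with sources $g,\hat g$. Assume that $\teta$ satisfies \eqref{class}
and that $\hat\teta$ is regular on $(\tau,T)$ for all $\tau>0$. Then, for either choice of sign,
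\[
 \ibo(\teta-\hat\teta)^\pm(t)\dm\le\ibo(\teta_0-\hat\teta_0)^\pm\dm+\int_0^t\!\!\ibo(g-\hat g)^\pm\dm .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$; for the other one, replace $S(r)$ below by $-S(-r)$.
Let $t,s\in(\tau,T)$, $u:=-1/\teta(t)$, $\hat u:=-1/\hat\teta(s)$, and
\[
 S(r):=\min\{r^+/\kappa,1\},\qquad \xi(t,s):=S(u-\hat u).
\]
For small $\kappa>0$, on the set $\{|u-\hat u|<\kappa\}$ the values of $\teta(t)$ lie in a fixed compact subset of $(0,\infty)$.
Thus $\xi$ is bounded and square integrable in $(t,s)$ with values in $\calV$. Set
\[
 B(a,b):=\int_b^aS(1/b-1/r)\dd r,\qquad \hat B(a,b):=\int_b^aS(1/r-1/a)\dd r .
\]
The function $B$ is convex in $a$, so that
\[
 B(\teta(t),\hat\teta(s))-B(\teta(t-\delta),\hat\teta(s))\le(\teta(t)-\teta(t-\delta))\,\xi(t,s).
\]
We integrate this with respect to $m$, use \eqref{var}, divide by $\delta$ and let $\delta\to0$.
We argue in the same way in the variable $s$ with $\hat B$, which is convex in $b$. In the sense of distributions in $(t,s)$, the sum gives
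\[
 \partial_t\ibo B\dm+\partial_s\ibo\hat B\dm+\fa(\teta(t);\xi)-\fa(\hat\teta(s);\xi)\le\ibo(g(t)-\hat g(s))^+\dm,
\]
where $B$ and $\hat B$ are evaluated at $(\teta(t),\hat\teta(s))$.

The bulk part of the difference of the forms is $\io S'|\nabla(u-\hat u)|^2\ge0$. The boundary part is
\[
 \beta\iga S'\,(\eta^2\nabla\Ga u-\hat\eta^2\nabla\Ga\hat u)\cdot\nabla\Ga(u-\hat u)
 \ge-C\beta\int_{\Gamma\cap\{0<u-\hat u<\kappa\}}|\nabla\Ga\hat u|\,|\nabla\Ga(u-\hat u)|,
\]
because $|\eta^2-\hat\eta^2|\le C\kappa$ where $S'\ne0$. As $\kappa\to0$, the last term tends to $0$ in $L^1((\tau,T)^2)$
by dominated convergence, while $B$ and $\hat B$ tend to $(\teta(t)-\hat\teta(s))^+$.
Concentrating the test function on the diagonal $t=s$ yields
$\frac{\mathrm d}{\mathrm dt}\ibo(\teta-\hat\teta)^+\dm\le\ibo(g-\hat g)^+\dm$ on $(\tau,T)$.
We let $\tau\to0$, using continuity in $L^1(m)$.
\end{proof}

\subsection{Weighted estimates for $\teta$}

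The point of the next lemma is that its constants involve no $L^p$ norm of $\teta_0$ with $p>1$.

\begin{lemma}\label{le:weight}
Let $\teta$ be an energy solution, regular on $(0,T)$, and let $p\in[3,5]$.
\begin{itemize}
\item[(a)] If $\beta=0$, then $\displaystyle\sup_{t\le T}\ibo\teta^pW^{2p-2}\dm\le C$.
\item[(b)] If $\beta\ge0$ and $0<\delta<\epsilon/6$, then
\[
 \sup_{t\le T}\io d\,\teta^pW^{2p-2}+\int_0^T\!\!\io d^{\delta-1}\teta^{p-2}W^{2p-2}
 \le C+C\int_0^T\!\!\iga\eta^{p-2}W^{2p-2}.
\]
\end{itemize}
The constants depend on the solution only through a bound for $\|v\|_{L^2(0,T;V)}$.
\end{lemma}

\begin{proof}
In case (a) we put $\zeta:=1$ and $\delta:=0$. In case (b) we put $\zeta:=h-c_0h^{1+\delta}$. Then
\[
 -\Delta\zeta=1-c_0(1+\delta)h^\delta+c_0\delta(1+\delta)h^{\delta-1}|\nabla h|^2 .
\]
For small $c_0>0$ we thus have $\zeta\in C^1(\barO)$, $cd\le\zeta\le Cd$ and $-\Delta\zeta\ge cd^{\delta-1}$.
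During the proof $W$ denotes $\kappa+\int_0^tv$, with $\kappa\in(0,1)$. Define
\[
 z:=\teta W^2,\qquad \phi:=z^{(p-2)/2},\qquad \chi:=W\phi,\qquad J:=\ibo\zeta\,\teta^pW^{2p-2}\dm .
\]
The function $\zeta z^{p-1}$ is admissible in \eqref{var}. It produces no surface diffusion term, since either $\beta=0$
or $\zeta$ vanishes on $\Gamma$. The chain rule, justified by Steklov averaging, gives
\begin{equation}\label{J1}
 J'=p\io\nabla v\cdot\nabla(\zeta z^{p-1})+p\io f\zeta z^{p-1}+(2p-2)\ibo\zeta\teta W\phi^2\dm .
\end{equation}
Since $v=W^2/z$, we have the pointwise identities
\begin{align*}
 \nabla v\cdot\nabla(\zeta z^{p-1})&=\frac{p-1}{p-2}\nabla W^2\cdot\nabla(\zeta\phi^2)
  -\frac{\nabla\zeta\cdot\nabla\chi^2}{p-2}-\frac{4(p-1)}{(p-2)^2}\,\zeta W^2|\nabla\phi|^2,\\
 \nabla W^2\cdot\nabla(\zeta\phi^2)&=2\nabla W\cdot\nabla(\zeta W\phi^2)-2\zeta\phi^2|\nabla W|^2 .
\end{align*}
Moreover, \eqref{weak} with $\xi=\zeta W\phi^2$ and $\teta_0\ge0$ yield
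\[
 \io\nabla W\cdot\nabla(\zeta W\phi^2)\le\ibo\zeta\teta W\phi^2\dm+\io\zeta|F|W\phi^2 .
\]
We insert these relations in \eqref{J1} and use $|\nabla\chi|^2\le2W^2|\nabla\phi|^2+2\phi^2|\nabla W|^2$. This gives
\begin{multline}\label{J2}
 J'+c\io\zeta|\nabla\chi|^2+\frac p{p-2}\io\nabla\zeta\cdot\nabla\chi^2\\
 \le C\ibo\zeta\teta W\phi^2\dm+C\io\zeta\big(|f|z^{p-1}+|F|W\phi^2\big).
\end{multline}

By distinguishing the cases $\teta W\ge1$ and $\teta W<1$, we see that both $\teta W\phi^2$ and $\phi^2$ are bounded by
$\teta^pW^{2p-2}+W^{p-2}$. Also, $W$ is bounded in $L^\infty(0,T;V)$, and $V\subset L^4(m)$. Hence
\begin{equation}\label{J3}
 \ibo\zeta\,(\teta W\phi^2+\phi^2)\dm\le C(J+1).
\end{equation}
Next, $z^{p-1}=\chi\,(\teta^pW^{2p-2})^{1/2}$ and $W\phi^2=\chi\phi$. Since $\delta<\epsilon/6$, we have
$\|\zeta^{-\delta/2}g\|_3\le C\|g\|_{3+\epsilon}$ for every $g$. By H\"older's inequality with exponents $3,6,2$,
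the last integral in \eqref{J2} is at most
\begin{equation}\label{J4}
 C\big(\|f\|_{3+\epsilon}+\|F\|_{3+\epsilon}\big)\,\|\zeta^{(1+\delta)/2}\chi\|_6\,(J+1)^{1/2}.
\end{equation}

In case (a), $\|\chi\|_6^2\le C\|\nabla\chi\|_2^2+C\|W\|_2^2\|\phi\|_2^2\le C\|\nabla\chi\|_2^2+C(J+1)$.
In case (b), Green's formula and Sobolev's inequality give
\begin{gather*}
 \io\nabla\zeta\cdot\nabla\chi^2\ge c\io d^{\delta-1}\chi^2-C\iga\chi^2,\\
 \|\zeta^{(1+\delta)/2}\chi\|_6^2\le C\io\zeta|\nabla\chi|^2+C\io d^{\delta-1}\chi^2 .
\end{gather*}
In both cases Young's inequality lets us absorb the $L^6$ norm in \eqref{J4}. We obtain
\[
 J'+c\io d^{\delta-1}\chi^2\le C\big(1+\|f\|_{3+\epsilon}^2+\|F\|_{3+\epsilon}^2\big)(J+1)+C\iga\chi^2,
\]
where the two integrals of $\chi^2$ are absent in case (a). Now $\chi^2=\teta^{p-2}W^{2p-2}$, and
$J(0)=\kappa^{2p-2}\ibo\zeta\teta_0^p\dm$. We apply Gronwall's lemma and let $\kappa\to0$.
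\end{proof}

Surface diffusion allows us to estimate the boundary term in (b).

\begin{lemma}\label{le:eta}
Let $\beta>0$, and let $\teta$ be an energy solution, regular on $(0,T)$, with $v\le K$.
Let $r\in[3/2,3]$, and let $\psi\in C^\infty(\barO;[0,1])$ equal $1$ near $\Gamma$. Then
\[
 \int_0^T\!\!\iga\eta^\sigma\le C,\qquad \sigma:=\min\{r,2r-2\},
\]
where $C$ depends on the solution only through bounds for $K$ and $\ibo(\teta_0+\psi^2\teta_0^r)\dm$.
\end{lemma}

\begin{proof}
Set $X:=\ibo\psi^2\teta^r\dm$ and
$D:=\io\psi^2\teta^{r-4}|\nabla\teta|^2+\iga\eta^{r-2}|\nabla\Ga\eta|^2$.
Testing \eqref{var} with $\psi^2\teta^{r-1}$ gives
\[
 X'+cD\le C\io\teta^{r-2}+r\|f\|_rX^{1-1/r}.
\]
We have $\io\teta^{r-2}\le C$, by conservation of mass if $r\ge2$ and by $v\le K$ if $r<2$.
Hence $X\le C$ and $\int_0^TD\le C$. The trace inequality in $W^{1,1}(\Omega)$, applied to $\psi^2\teta^{r-1}$, yields
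\[
 \iga\eta^{r-1}\le CX^{1/2}D^{1/2}+C\io(\psi^2\teta^r+\teta^{r-2})\le C(1+D)^{1/2}.
\]
Poincar\'e's inequality on $\Gamma$, applied to $\eta^{r/2}$, now gives
\[
 \iga\eta^r\le CD+C\Big(\iga\eta^{r-1}\Big)^{r/(r-1)}\le CD+C(1+D)^{r/(2r-2)}.
\]
Thus $\|\eta\|_{r,\Gamma}^\sigma\le C(1+D)$, and we integrate in time.
\end{proof}

\subsection{Lower bounds for $W$}

The results of this subsection hold for every energy solution. Given $\tau>0$, we use the time average
\[
 \overline g:=\int_0^\tau\frac{g(t)}{2\sqrt{\tau(\tau-t)}}\dd t ,
\]
whose weight has integral $1$. By Fubini's theorem, $\overline W=\int_0^\tau\sqrt{1-t/\tau}\,v(t)\dd t$.
The product of the two weights is the constant $1/(2\tau)$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
 W(\tau)\ge\overline W,\qquad \overline\teta\;\overline W\ge\tau/2\qquad m\text{-a.e.}
\end{equation}
Averaging \eqref{weak}, we also have
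\begin{equation}\label{ave}
 \io\nabla\overline W\cdot\nabla\xi+\ibo(\teta_0+\overline F)\xi\dm=\ibo\overline\teta\,\xi\dm
\end{equation}
for bounded $\xi\in V$, which must vanish on $\Gamma$ if $\beta>0$.

\begin{lemma}\label{le:low}
Let $\tau,k>0$, $\nu:=2k^2/\tau$ and $g:=(\teta_0+\overline F-k)^+$.
\begin{itemize}
\item[(a)] If $\beta=0$ and $\nu\ge1$, then
\[
 W(\tau)\ge\frac\tau{2k}-C_\Omega\sup_{x\in\barO}\ibo\frac{g(y)}{|x-y|}\dm(y)\qquad m\text{-a.e.}
\]
\item[(b)] Let $\beta\ge0$, let $U\subset\Omega$ be a smooth domain, and let $e_\nu$ solve $\Delta e_\nu=\nu e_\nu$ in $U$,
$e_\nu=1$ on $\partial U$. Then
\[
 W(\tau)\ge\frac\tau{2k}(1-e_\nu)-\sup_{x\in\barO}\int_U\frac{g(y)}{4\pi|x-y|}\dd y\qquad\text{a.e. in }U .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the suprema are finite. By \eqref{CS},
$\overline\teta+\nu\overline W\ge\sqrt{2\nu\tau}=2k$. So \eqref{ave} gives, for $\xi\ge0$,
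\begin{equation}\label{lin}
 \io\nabla\overline W\cdot\nabla\xi+\nu\ibo\overline W\xi\dm\ge\ibo(k-g)\xi\dm .
\end{equation}

In case (a), let $\varphi(x):=\ibo G(x,y)g(y)\dm(y)$. This function is nonnegative and bounded.
It lies in $V$, since $\|\varphi\|_V^2=\ibo\varphi g\dm$, and it satisfies
$\io(\nabla\varphi\cdot\nabla\xi+\varphi\xi)=\ibo g\xi\dm$. As $\nu\ge1$, the function $Z:=\overline W+\varphi-k/\nu$ obeys
\[
 \io\nabla Z\cdot\nabla\xi+\nu\ibo Z\xi\dm\ge0\qquad\text{for }0\le\xi\in V\cap L^\infty(\Omega).
\]
The choice $\xi=Z^-$ shows that $Z\ge0$. It remains to use $k/\nu=\tau/(2k)$ and \eqref{green}.

In case (b), let $\varphi$ be the Newtonian potential of $g\mathbf 1_U$, and let
$Z:=\overline W+\varphi-(k/\nu)(1-e_\nu)$. Then $(\nu-\Delta)Z\ge0$ in $U$ and $Z\ge0$ on $\partial U$.
Again $Z\ge0$.
\end{proof}

Note that $e_\nu<1$ in $U$, and that $e_\nu\to0$ locally uniformly in $U$ as $\nu\to\infty$.
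The bound in (b) degenerates at the boundary. When $\beta>0$, it is complemented by the following one.

\begin{lemma}\label{le:strip}
Let $\beta>0$, and let $\teta_0$ be $p$-integrable on a neighbourhood of $\Gamma$ in $\Omega$ for some $p>3/2$.
For all $\tau,\delta>0$ there are $c,\ell>0$ such that $W(\tau)\ge cd^\delta$ a.e.\ in $\{d<\ell\}$.
\end{lemma}

\begin{proof}
All functions are evaluated at time $\tau$. We first show that $H\in L^q(\Gamma)$ for every $q\in(1,\infty)$.
Given $g\in C^\infty(\Gamma)$, solve $\xi-\Delta\Ga\xi=g$ on $\Gamma$ and extend $\xi$ harmonically to $\Omega$.
Since $\Gamma$ is two-dimensional, $W^{2,q'}(\Gamma)\subset C^0(\Gamma)\cap H^1(\Gamma)$. Therefore
$\|\xi\|_\infty+\|\xi\|_V\le C\|g\|_{q',\Gamma}$, and \eqref{weak} gives
\[
 \beta\iga Hg=\beta\iga H\xi-\ibo(\teta-\teta_0)\xi\dm+\io\nabla W\cdot\nabla\xi+\io F\xi\le C\|g\|_{q',\Gamma}.
\]
This proves the claim.

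Let $\Pi$ denote harmonic extension. The Poisson kernel has integral $1$ and is bounded by $Cd^{-2}$, so
$\Pi H\le Cd^{-2/q}$. On $\Gamma$ we have $W\ge\tau^2/H$, by the Cauchy--Schwarz inequality.
Jensen's inequality then gives $\Pi(W|\Ga)\ge\tau^2/\Pi H\ge cd^{2/q}$.

In $\Omega$ we have $-\Delta W=\teta-\teta_0-F$. Hence $W\ge\Pi(W|\Ga)-\varphi$, where $\varphi$ is the Dirichlet Green
potential of $\teta_0+|F|$. We may assume $p\le2$. By $W^{2,p}$ regularity near $\Gamma$ and Morrey's embedding,
$\varphi\le Cd^{2-3/p}$ near $\Gamma$. We conclude by taking $2/q<\min\{\delta,2-3/p\}$.
\end{proof}

\section{Existence and uniqueness for finite-energy data}\label{sec:wp}

By Lemma~\ref{le:comp}, the solutions given by Theorem~\ref{th:SSZ} are unique and depend monotonically on the datum.
Those with constant data are regular on the whole of $(0,\infty)$. To see this, extend $f$ by zero to $(-1,0)$ and start from the
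constant at time $-1$. The solution is regular on $(-1/2,\infty)$, and by uniqueness it is still equal to that constant at time $0$.

Given $\teta_0$ satisfying \eqref{hp0}, let $\teta_n$ be the solution of Theorem~\ref{th:SSZ} with datum
\[
 \teta_{0,n}:=\max\{1/n,\min\{\teta_0,n\}\}.
\]
By comparison with constant data, each $\teta_n$ is regular on $(0,\infty)$. Comparison also shows that
\begin{equation}\label{mono}
 \text{if $\teta_0\ge c>0$, then, for large $n$,}\quad \teta_n\le\teta_{n+1}\quad\text{and}\quad v_n\le K,
\end{equation}
with $K$ independent of $n$.

\begin{theorem}\label{th:wp}
Assume \eqref{hp0} and \eqref{hpf}. Then $\teta_n$ converges in $C^0([0,T];L^1(m))$, for every $T$, to a function $\teta$
with the following properties.
\begin{itemize}
\item[(i)] $\teta$ depends monotonically on $\teta_0$. For each $s>0$, $\teta(s)$ has finite energy, and $\teta(s+\cdot)$ is the
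limit associated with the datum $\teta(s)$ and the source $f(s+\cdot)$.
\item[(ii)] $\teta$ is an energy solution if $\alpha>0$ or $\beta=0$. If $\alpha=0<\beta$, the same is true provided that
$\teta_0\in L^{3/2}$ near $\Gamma$.
\item[(iii)] Every energy solution with datum $\teta_0$ that satisfies \eqref{class} coincides with $\teta$.
In particular, for $\beta=0$ there is exactly one energy solution.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\teta_{0,n}\to\teta_0$ in $L^1(m)$ and $\calE(\teta_{0,n})\le\calE(\teta_0)$.
The convergence, (i) and (iii) follow from Lemma~\ref{le:comp}, together with \eqref{energy} and Fatou's lemma.

By \eqref{energy}, $v_n\to v=1/\teta$ weakly in $L^2(0,T;V)$ and strongly in $L^1((0,T)\times\Omega)$.
By interpolation, the traces converge in $L^1((0,T)\times\Gamma)$. Thus, along a subsequence, $\eta_n\to\eta:=1/v|\Ga$ a.e.
This is enough to pass to the limit in \eqref{weak} if $\beta=0$. If $\beta>0$, we need
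$\eta_n\to\eta$ in $L^1((0,T)\times\Gamma)$, which is already known when $\alpha>0$.

If $\alpha=0<\beta$, let $\teta_n^\sharp$ be the approximations associated with the datum $\max\{\teta_0,1\}$.
By \eqref{mono} and Lemma~\ref{le:eta} with $r=3/2$, the functions $\eta_n^\sharp$ increase to an integrable limit.
Since $\eta_n\le\eta_n^\sharp$, dominated convergence applies.
Finally, for $\beta>0$, \eqref{energy} and the inequality $\log^2\eta_n\le C(\eta_n+v_n)$ bound $\log\eta_n$ in $L^2(0,T;H^1(\Gamma))$.
\end{proof}

From now on, ``the solution'' means this limit. Its \emph{regularization time} is
\[
 T_*:=\inf\{s\ge0:\ \teta\in L^\infty((s,\infty)\times\Omega)\}\in[0,\infty].
\]
Let $r$ be as in Theorem~\ref{th:SSZ}. That theorem, combined with (i) and (iii), shows that
\begin{equation}\label{restart}
 \teta(s)\in L^r(m)\quad\Longrightarrow\quad T_*\le s .
\end{equation}
It also shows that $\teta$ is regular on $(s,\infty)$ for every $s>T_*$.

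\section{Regularization of weak solutions}\label{sec:reg}

\subsection{Criteria in terms of the potential}

Let $\mu:=m$ if $\beta=0$, and let $\mu$ be the Lebesgue measure on $\Omega$ if $\beta>0$. For $k\ge0$ set
\[
 P(k):=\sup_{x\in\barO}\ibo\frac{(\teta_0(y)-k)^+}{|x-y|}\dd\mu(y).
\]
Thus $P(0)$ is, up to the factor $4\pi$, the supremum of the Newtonian potential of the datum. The boundary datum does not enter if $\beta>0$.

\begin{theorem}\label{th:pot}
Assume \eqref{hp0} and \eqref{hpf}. If $\beta>0$, assume also that $\teta_0\in L^p$ near $\Gamma$ for some $p>3/2$. Then:
\begin{itemize}
\item[(i)] $T_*<\infty$ if and only if $P(0)<\infty$;
\item[(ii)] $T_*\le4C_\Omega\liminf_{k\to\infty}kP(k)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{th:wp}, $\teta$ is an energy solution.

\smallskip\noindent{\bf Step 1: necessity in (i).}
Let $T_*<t<\infty$, so that $\teta(t)$ is bounded. If $\beta=0$, \eqref{weak} gives, for a.e.\ $x$,
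\[
 W(t,x)+\ibo G(x,\cdot)\teta_0\dm=\ibo G(x,\cdot)\teta(t)\dm+\io G(x,\cdot)\big(W(t)-F(t)\big).
\]
The right hand side is bounded, since $W(t)-F(t)\in L^3(\Omega)$. As $W\ge0$, \eqref{green} shows that the potential of $\teta_0$
is bounded a.e. By lower semicontinuity it is bounded everywhere on $\barO$.

If $\beta>0$, let $N$ be the Newtonian potential of the bulk datum. Then
$\Delta(W(t)+N)=F(t)-\teta(t)\in L^3(\Omega)$. Hence $W(t)+N$, and with it $N$, is locally bounded in $\Omega$.
Near $\Gamma$, $N$ is bounded by the hypothesis on $\teta_0$.

\smallskip\noindent{\bf Step 2: positivity of $W$.}
We say that $\tau>0$ is \emph{good} if $\essinf_\Omega W(\tau)>0$ in the case $\beta=0$, and if $W(\tau)$ is bounded away from zero on
each compact subset of $\Omega$ in the case $\beta>0$.

Every $\tau>4C_\Omega\liminf kP(k)$ is good. Indeed,
$(\teta_0+\overline F-2k)^+\le(\teta_0-k)^++(|\overline F|-k)^+$, and by \eqref{rearr} the potential of the last term is $o(1/k)$.
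We apply Lemma~\ref{le:low} with $2k$ in place of $k$, and with $U=\Omega$ if $\beta>0$. As $k\to\infty$ we get
\[
 kW(\tau)\ge\tau/4-C_\Omega\,kP(k)-o(1),
\]
uniformly on $\Omega$ if $\beta=0$, and on compact subsets if $\beta>0$. The right hand side is positive for suitable large $k$.

If $P(0)<\infty$, all large $\tau$ are good. Indeed, \eqref{hpf} implies $\|F(t)\|_3=o(\sqrt t)$ as $t\to\infty$.
Lemma~\ref{le:low} with $k=\sqrt{\tau/2}$, that is, $\nu=1$, gives
\[
 W(\tau)\ge\sqrt{\tau/2}\,(1-e_1)-C_\Omega P(0)-o(\sqrt\tau),
\]
where $e_1$ is omitted if $\beta=0$. This proves the claim for $\beta=0$.
For $\beta>0$, Lemma~\ref{le:strip} shows that $W(1)$ is locally bounded away from zero in a strip $\{d<\ell\}$.
Since $W$ increases in time, it suffices to use the last inequality on $\{d\ge\ell\}$.

It remains to prove that $T_*\le\tau$ whenever $\tau$ is good.

\smallskip\noindent{\bf Step 3: the case $\beta=0$.}
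We apply Lemma~\ref{le:weight}(a) with $p=5$ to $\teta_n$. Since $W_n(\tau)\to W(\tau)$ weakly in $V$, and hence strongly in $L^2(m)$,
Fatou's lemma gives
\[
 \ibo\teta(\tau)^5W(\tau)^8\dm<\infty .
\]
If $\tau$ is good, then $\teta(\tau)\in L^5(m)$, and \eqref{restart} applies.

\smallskip\noindent{\bf Step 4: gain of integrability for $\beta>0$.}
Replacing $\teta_0$ by $\max\{\teta_0,1\}$ can only increase $T_*$, and it affects neither the finiteness of $P(0)$ nor
$P(k)$ for $k\ge1$. So, in proving the upper bounds for $T_*$, we may assume $\teta_0\ge c>0$.
Then \eqref{mono} holds, and in particular $\eta_n\le\eta$ and $W\le W_n\le Kt$.

Suppose that $\tau$ is good and that, for some $\sigma\in[1,3]$, $\eta\in L^\sigma((0,T)\times\Gamma)$ for all $T$. We claim that
\begin{equation}\label{gain}
 \teta(t)\in L^r(m)\cap L^3_{\rm loc}(\Omega)\qquad\text{for all }r\in[1,\sigma+1)\text{ and a.e. }t>\tau .
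\end{equation}
Fix a small $\delta>0$. By Lemma~\ref{le:strip} and since $\tau$ is good, $W(t)\ge cd^{\delta/8}$ in $\Omega$ for $t\ge\tau$.
Lemma~\ref{le:weight}(b), with exponent $\sigma+2$, and monotone convergence give
\[
 \sup_{\tau\le t\le T}\io d^{1+\delta}\teta^{\sigma+2}+\int_\tau^T\!\!\io d^{2\delta-1}\teta^\sigma<\infty .
\]
The first term yields the $L^3_{\rm loc}$ bound. Put $a:=(1-2\delta)/(2-\delta)$, so that $a(1+\delta)+(1-a)(2\delta-1)=0$.
By H\"older's inequality,
\[
 \int_\tau^T\!\!\io\teta^{\sigma+2a}\le\Big(\int_\tau^T\!\!\io d^{1+\delta}\teta^{\sigma+2}\Big)^a
 \Big(\int_\tau^T\!\!\io d^{2\delta-1}\teta^\sigma\Big)^{1-a}<\infty,
\]
and $2a\to1$ as $\delta\to0$. On the boundary, $\log\eta(t)\in H^1(\Gamma)$ for a.e.\ $t$. By Trudinger's inequality,
$\eta(t)\in L^r(\Gamma)$ for all finite $r$. This proves \eqref{gain}.

\smallskip\noindent{\bf Step 5: conclusion for $\beta>0$.}
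Let $\tau$ be good. Since $\eta$ is integrable, \eqref{gain} holds with $\sigma=1$.
So there are times $t_1>\tau$, arbitrarily close to $\tau$, with $\teta(t_1)\in L^{15/8}(m)\cap L^3_{\rm loc}(\Omega)$.
We restart the solution at $t_1$. The new datum is bounded away from zero, and it satisfies the hypothesis near $\Gamma$ because $15/8>3/2$.

For the restarted solution every positive time is good. This follows by letting $k\to\infty$ in Lemma~\ref{le:low}(b) with $U\Subset\Omega$,
since the datum lies in $L^3(U)$ and \eqref{rearr} applies. Moreover, Lemma~\ref{le:eta} with $r=15/8$ and $\psi=1$, applied to the approximations,
shows that we may now take $\sigma=7/4$. By \eqref{gain},
$\teta(t_2)\in L^{5/2}(m)\cap L^3_{\rm loc}(\Omega)$ for some $t_2>t_1$ arbitrarily close to $t_1$.

We restart once more. Lemma~\ref{le:eta} now gives $\sigma=5/2$, and \eqref{gain} gives $\teta(t_3)\in L^{13/4}(m)$
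for some $t_3>t_2$ arbitrarily close to $t_2$. Since $13/4>3$, \eqref{restart} yields $T_*\le t_3$. Hence $T_*\le\tau$.
\end{proof}

\subsection{An elliptic characterization of the regularization time}

Let $\beta=0$ and $f=0$. For $\lambda>0$ consider the problem
\begin{equation}\label{ell}
 -\Delta w+\teta_0=\frac\lambda w\quad\text{in }\Omega,\qquad
 \dn w+\alpha\eta_0=\frac{\alpha\lambda}w\quad\text{on }\Gamma .
\end{equation}
A positive $w\in V$ with $1/w\in L^1(m)$ is a \emph{subsolution} if
\[
 \io\nabla w\cdot\nabla\xi+\ibo\teta_0\xi\dm\le\lambda\ibo\frac\xi w\dm
 \qquad\text{for all }0\le\xi\in V\cap L^\infty(\Omega),
\]
and a \emph{supersolution} if the opposite inequality holds. Any subsolution $w$ lies below any supersolution $\hat w$.
Indeed, the test function $\xi=\min\{(w-\hat w)^+,1\}$ gives $0\le\ibo(1/w-1/\hat w)\xi\dm$, which forces $\xi=0$.
With the convention $\inf\emptyset=\infty$, set
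\[
 \lambda_*:=\inf\{\lambda>0:\ \text{\eqref{ell} has a subsolution with }\essinf w>0\}.
\]

\begin{theorem}\label{th:ell}
Let $\beta=0$ and $f=0$, and assume \eqref{hp0}. Then
\[
 \lambda_*/2\le T_*\le2\lambda_* .
\]
In particular, $\teta$ is bounded instantaneously if and only if $\lambda_*=0$. Moreover,
\begin{equation}\label{explicit}
 \|\teta(t)\|_\infty\le8k\qquad\text{whenever}\quad 2k^2\ge t\ge4C_\Omega\,kP(k),\quad t>0 .
\end{equation}
\end{theorem}

\begin{proof}
We begin with the argument of \cite{BC}. For $\kappa\ge1$, the function $\kappa\teta(t/\kappa^2)$ is the solution with
datum $\kappa\teta_0$, so it dominates $\teta(t)$. Thus $v(s)\le\sqrt{t/s}\,v(t)$ for $0<s\le t$. Integrating in $s$, we get
\begin{equation}\label{AB}
 \teta(t)W(t)\le2t .
\end{equation}
Together with Lemma~\ref{le:low}(a), this gives \eqref{explicit}.

If $t>T_*$, then $\essinf W(t)>0$. By \eqref{weak} and \eqref{AB}, $W(t)$ is a subsolution for $\lambda=2t$.
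Hence $\lambda_*\le2T_*$.

Conversely, let $\tau>2\lambda_*$. There is a subsolution $w\ge c>0$ for $\lambda=\tau/2$.
By \eqref{CS} and \eqref{ave}, $\overline W$ is a supersolution for the same $\lambda$.
Therefore $W(\tau)\ge\overline W\ge c$, and \eqref{AB} shows that $\teta(\tau)$ is bounded. By \eqref{restart}, $T_*\le\tau$.
\end{proof}

\subsection{The optimal exponents}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\alpha,\beta\ge0$ and $p,q\in[1,\infty]$. Consider all sources satisfying \eqref{hpf} and all finite-energy data with
$\teta_0\in L^p(\Omega)$ and $\alpha\eta_0\in L^q(\Gamma)$.
\begin{itemize}
\item[(i)] One has $T_*=0$ for all of them if and only if $p\ge3$ and, in the case $\alpha>0=\beta$, also $q\ge4$.
\item[(ii)] One has $T_*<\infty$ for all of them if and only if $p>3/2$ and, in the case $\alpha>0=\beta$, also $q>2$.
\end{itemize}
Outside these ranges there are counterexamples with $f=0$. In the range of {\rm(i)}, there is exactly one energy solution
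that is regular on $(\tau,\infty)$ for all $\tau>0$. If $\beta=0$, there is no other energy solution.
\end{theorem}

\begin{proof}
By \eqref{rearr}, the conditions in (i) imply $kP(k)\to0$, and those in (ii) imply $P(0)<\infty$.
Sufficiency thus follows from Theorem~\ref{th:pot}, and the last two assertions follow from Theorem~\ref{th:wp}.
For necessity, we write $\rho:=|x-x_0|$ for a point $x_0$ chosen below, and $R:=2\operatorname{diam}\Omega$.

\smallskip\noindent{\bf Necessity in (ii).}
For $x_0\in\Omega$, take $\teta_0=1+\rho^{-2}/\log(R/\rho)\in L^{3/2}(\Omega)$ and $\eta_0=1$.
If $\alpha>0=\beta$ and $x_0\in\Gamma$, take $\teta_0=1$ and $\eta_0=1+\rho^{-1}/\log(R/\rho)\in L^2(\Gamma)$.
In both cases the potential is infinite at $x_0$. By Theorem~\ref{th:pot}, $T_*=\infty$, whatever the source.

\smallskip\noindent{\bf Necessity of $p\ge3$.}
We localize the explicit solution recalled in the Introduction. Let $f=0$, $x_0\in\Omega$ and $T>0$.
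Choose a smooth, concave, nondecreasing function $\Phi$ with $\Phi(s)=s$ near $0$ and $\Phi$ constant for $s\ge d(x_0)/2$.
For $\kappa>0$ put $s:=\sqrt{\rho^2+\kappa^2}$ and $\omega_\kappa:=\Phi(s)$.
Since $0\le\Delta s\le3/s$, we have $\omega_\kappa\Delta\omega_\kappa\le3$. Hence
\[
 \hat\teta:=\frac{\sqrt{6(T-t)}}{\omega_\kappa}\qquad\text{satisfies}\qquad
 \hat\teta_t+\Delta\hat\teta^{-1}=\frac{\omega_\kappa\Delta\omega_\kappa-3}{\omega_\kappa\sqrt{6(T-t)}}\le0 .
\]
Near $\Gamma$, $\hat\teta$ is constant in space and decreasing in time. So, for all $\alpha$ and $\beta$,
it is a regular solution on $(0,T')$, for any $T'<T$, with a nonpositive source.

Take $\teta_0:=\sqrt{6T}/\Phi(\rho)$ on $\barO$. This datum is constant near $\Gamma$ and lies in $L^p(\Omega)$ for all $p<3$.
Lemma~\ref{le:comp} gives $\teta_n\ge\hat\teta$ for large $n$. Letting $n\to\infty$ and then $\kappa\to0$, we get
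$\teta(t)\ge\sqrt{6(T-t)}/\Phi(\rho)$ for $t<T$. Hence $T_*\ge T$.

\smallskip\noindent{\bf Necessity of $q\ge4$ when $\alpha>0=\beta$.}
Let $f=0$ and $x_0\in\Gamma$. Set $b:=h+\kappa\rho$ and $\omega:=\sqrt b$, with $\kappa\in(0,1)$.
We have $\Delta b=-1+2\kappa/\rho$ and $b\le C\rho$. Therefore
\[
 -4\omega^3\Delta\omega=|\nabla b|^2-2b\Delta b\ge\tfrac12|\nabla h|^2+2h-C\kappa .
\]
The function $\frac12|\nabla h|^2+2h$ has a positive minimum on $\barO$. Fixing $\kappa$ small, we thus obtain
$-\Delta\omega\ge c_1/\omega$ in $\Omega$. We also have $|\nabla\omega|\le C_1/\omega\le C\rho^{-1/2}$.
So $\omega\in V$, and Green's formula for $\omega$ holds with no contribution from $x_0$.

Take $\teta_0=1$ in $\Omega$ and $\eta_0=1/\omega=(\kappa\rho)^{-1/2}$ on $\Gamma$. Then $\eta_0\in L^q(\Gamma)$ for all $q<4$.
With $a:=\alpha/(2C_1)$, the function $\hat w:=a\omega$ satisfies
\[
 -\Delta\hat w+\teta_0\ge\frac{c_1a^2}{\hat w}\quad\text{in }\Omega,\qquad
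 \dn\hat w+\alpha\eta_0\ge\frac{\alpha a}{2\hat w}\quad\text{on }\Gamma .
\]
Hence $\hat w$ is a supersolution of \eqref{ell} for all $\lambda\le\lambda_0:=\min\{c_1a^2,a/2\}$.
Since $\essinf\hat w=0$, no subsolution for such $\lambda$ is bounded away from zero.
Thus $\lambda_*\ge\lambda_0$, and Theorem~\ref{th:ell} gives $T_*\ge\lambda_0/2>0$.
\end{proof}

\begin{remark}
The proof of (i) uses only that $|\{\teta_0>s\}|=o(s^{-3})$ and, if $\alpha>0=\beta$, that
$|\{\eta_0>s\}|\Ga=o(s^{-4})$ as $s\to\infty$. The last two examples show that neither $o$ can be replaced by $O$.
\end{remark}

\begin{remark}
Our results have three limitations. For $\beta>0$, we do not exclude energy solutions that violate \eqref{class};
the theorems of this section concern the limit solution of Theorem~\ref{th:wp}.
The characterization of individual data with $T_*=0$ in Theorem~\ref{th:ell} is proved only for $\beta=0$ and $f=0$.
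Finally, apart from \eqref{explicit}, we give no rate for $\|\teta(t)\|_\infty$ as $t\searrow T_*$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} H.W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations},
Math. Z. {\bf 183} (1983), 311--341.

\bibitem{BC} Ph. B\'enilan and M.G. Crandall, \emph{Regularizing effects of homogeneous evolution equations},
in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BV} M. Bonforte and J.L. V\'azquez, \emph{Positivity, local smoothing, and Harnack inequalities for very fast diffusion equations},
Adv. Math. {\bf 223} (2010), 529--578.

\bibitem{BPQ} M.-E.-M. Boudaoud, A. de Pablo and F. Quir\'os, \emph{Fractional very fast diffusion equations in Lebesgue spaces:
uniqueness and smoothing effects}, arXiv:2609.12703 (2026).

\bibitem{CV} E. Chasseigne and J.L. V\'azquez, \emph{Theory of extended solutions for fast-diffusion equations in optimal classes of data.
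Radiation from singularities}, Arch. Ration. Mech. Anal. {\bf 164} (2002), 133--187.

\bibitem{DP} P. Daskalopoulos and M. del Pino, \emph{On nonlinear parabolic equations of very fast diffusion},
Arch. Rational Mech. Anal. {\bf 137} (1997), 363--380.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains},
Ast\'erisque {\bf 336} (2011).

\bibitem{HP} M.A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$},
Trans. Amer. Math. Soc. {\bf 291} (1985), 145--158.

\bibitem{IPS} M. Iacobelli, F.S. Patacchini and F. Santambrogio, \emph{Weighted ultrafast diffusion equations:
from well-posedness to long-time behaviour}, Arch. Ration. Mech. Anal. {\bf 232} (2019), 1165--1206.

\bibitem{Ot} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations},
J. Differential Equations {\bf 131} (1996), 20--38.

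\bibitem{Pi} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure},
Nonlinear Anal. {\bf 6} (1982), 175--187.

\bibitem{SSZ1} G. Schimperna, A. Segatti and S. Zelik, \emph{Asymptotic uniform boundedness of energy solutions to the Penrose--Fife model},
J. Evol. Equ. {\bf 12} (2012), 863--890.

\bibitem{SSZ} G. Schimperna, A. Segatti and S. Zelik, \emph{On a singular heat equation with dynamic boundary conditions},
Asymptot. Anal. {\bf 97} (2016), 27--59; arXiv:1302.5026, whose numbering we follow.

\bibitem{Va} J.L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations},
Oxford University Press, Oxford, 2006.

\end{thebibliography}

\end{document}
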